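\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\om}{\omega}
\newcommand{\tr}{{\mathrm t}}
\newcommand{\ess}{{\mathrm e}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Unitary interpolants beyond the Fredholm case]{Unitary interpolants and factorization indices beyond the Fredholm case}
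\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev and Peller described the Wiener--Hopf indices of the unitary interpolants of a bounded matrix function $\Phi$ whose Hankel operator has essential norm less than $1$. We remove this hypothesis. We assign indices to every unitary-valued function, decide when $\Phi$ has a unitary interpolant, and show that the negative indices are fixed by $\Phi$ and the others are arbitrary. For interpolants that have a Wiener--Hopf factorization with factors invertible in $H^2$, the last assertion is false in general. We prove that it is always true above a finite threshold. Such interpolants correspond to the solutions of a finite boundary interpolation problem for rational inner functions, and every such problem occurs. For scalar functions we list all possible sets of indices.
\end{abstract}

\maketitle

\section{Introduction}

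Let $\Phi$ be a bounded function on the unit circle $\T$ with values in the space $\M_n$ of $n\times n$ matrices. A \emph{unitary interpolant} of $\Phi$ is a unitary-valued function $U$ with $U-\Phi\in H^\infty$. We ask when such functions exist and which factorization indices they can have.

The Hankel and Toeplitz operators are defined on $H^2(\C^n)$ by $H_\Phi f=\mathbb P_-\Phi f$ and $T_\Phi f=\mathbb P_+\Phi f$, where $\mathbb P_+$ and $\mathbb P_-$ project $L^2$ orthogonally onto $H^2$ and $H^2_-=L^2\ominus H^2$. A unitary interpolant is a symbol of $H_\Phi$, so it can exist only if $\|H_\Phi\|\le1$. Even for $n=1$ this is not enough \cite{AAK1}. We call $U$ \emph{factorable} if it has a Wiener--Hopf factorization
\begin{equation}\label{WH}
U=Q_2^*\Lambda Q_1,\qquad \Lambda=\diag(z^{d_0},\dots,z^{d_{n-1}}),\qquad Q_1^{\pm1},\,Q_2^{\pm1}\in H^2,
\end{equation}
with integers $d_0\le\dots\le d_{n-1}$. If $T_U$ is Fredholm, then $U$ is factorable (see \cite{LS}). For unitary-valued $U$ the converse holds when the essential norm $\|H_U\|_\ess$ is less than $1$ \cite[Lemma 1.1]{AP1}.

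The indices of unitary interpolants were studied by Dym and Gohberg \cite{DG1,DG2} and by Ball \cite{B}. Alexeev and Peller \cite{AP1} obtained the following result.

\begin{thmA}
Suppose that $\|H_\Phi\|\le1$ and $\|H_\Phi\|_\ess<1$, and that exactly $r$ superoptimal singular values of $\Phi$ equal $1$. Then $\Phi$ has factorable unitary interpolants. They all have the same $r$ negative indices, and the other $n-r$ indices can be any nonnegative integers. The unitary interpolant is unique exactly when $r=n$.
\end{thmA}

They also expressed the negative indices through thematic factorizations. If $\|H_\Phi\|_\ess=1$, then $T_U$ is never Fredholm, $H_\Phi$ need not attain its norm, and thematic factorizations are not available. In this paper we treat arbitrary $\Phi\in L^\infty(\M_n)$. The problem can then be read in two ways, and we consider both.

First, indices can be defined for every unitary-valued function, as explained below. For these indices Theorem A holds whenever a unitary interpolant exists, provided that $n-r$ is replaced by the dimension of $\C^n\cap\Ran(I-H_\Phi^*H_\Phi)^{1/2}$. Existence is decided by the resolvent of $H_\Phi^*H_\Phi$ (Theorems \ref{exist}--\ref{nonneg}).

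Second, one may insist on factorable interpolants. Then the nonnegative indices need not be arbitrary: there is a scalar function whose factorable unitary interpolants have precisely the indices $2,7,8,9,\dots$. Our main result, Theorem \ref{main}, gives the correct general statement. \emph{For every $\Phi$ there is a number $K$ such that the indices $\ge K$ of any factorable unitary interpolant can be replaced by arbitrary integers $\ge K$, the other indices being kept.} We find how many indices can be free in this sense, and when $K=0$, as in Theorem A. We also show that no bound on $K$ is possible.

We rely on the Adamyan--Arov--Krein description of contractive symbols \cite{AAK2} and on their device of passing to the limit from the case $\|H_\Phi\|<1$. The entropy argument in Lemma \ref{conv} goes back to Arov and Krein \cite{AK}, and Lemma \ref{dec} is modelled on the canonical factorizations of \cite{AP2}. The contractive symbols in the degenerate case were parametrized by Kheifets \cite{Kh} (see also \cite{BK}), and isometric solutions of lifting problems are studied in \cite{BDF}. Thus the point of Theorem \ref{nonneg} is the behaviour of the indices rather than the parametrization. That theorem is also close to the description of Toeplitz kernels by Hayashi, Sarason and Chevrot \cite{H,S,C}. The integral $\int\tilde w^2/w$, on which our examples rest, appears in a related context in the paper of Volberg and Yuditskii \cite{VY}. For boundary interpolation see \cite[Ch.~21]{BGR}, and for the degrees of scalar solutions see \cite{SW,G}.

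We now define the indices. For a unitary-valued $U$ and $k\in\Z$ put
\[
\cK_k(U)=\Ker T^*_{z^{1-k}U}=\{g\in H^2(\C^n):\ z^kU^*g\in\ov{H^2}\},
\]
\[
\nu_k(U)=\dim\{g(0):\ g\in\cK_k(U)\}.
\]
The numbers $\nu_k(U)$ do not increase with $k$. The \emph{indices} of $U$ are the elements $d_0(U)\le\dots\le d_{n-1}(U)$ of $\Z\cup\{\pm\infty\}$ determined by
\[
\#\{j:\ d_j(U)\ge k\}=\nu_k(U),\qquad k\in\Z.
\]
The functions in $\cK_k(U)$ that vanish at $0$ form the space $z\cK_{k+1}(U)$. Hence
\begin{equation}\label{coker}
\dim\Ker T_U^*=\sum_j\max(d_j(U),0).
\end{equation}

\begin{lem}\label{agree}
If $U$ has the factorization \eqref{WH}, then $d_j(U)=d_j$ for all $j$.
\end{lem}

\begin{proof}
Let $g\in\cK_k(U)$ and $x=Q_2g\in H^1$. Then $z^k\Lambda^*x=(Q_1^{-1})^*z^kU^*g\in\ov{H^1}$. So the $j$th coordinate of $x$ is a polynomial of degree at most $d_j-k$, and is zero if $d_j<k$. Conversely, $Q_2^{-1}x\in\cK_k(U)$ for every such $x$. Therefore $\nu_k(U)=\#\{j:d_j\ge k\}$.
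\end{proof}

We write $X^\tr$ for the transpose of $X$ and $X^{-*}$ for $(X^*)^{-1}$. Integrals with no measure indicated are taken over $\T$ with respect to normalized Lebesgue measure. The rank of an analytic matrix function is its almost everywhere constant rank on $\T$. Matrices of size $0$ are allowed.

Known facts are gathered in \S2. In \S3 we consider all unitary interpolants, and in \S4 the factorable ones. In \S5 we show that the results of \S4 are sharp.

\section{Contractive interpolants and the Schur algorithm}

Let $\|H_\Phi\|\le1$. By Nehari's theorem the set
\[
\cN(\Phi)=\{F\in\Phi+H^\infty:\ \|F\|_\infty\le1\}
\]
is not empty. We denote by $\cB_n$ the closed unit ball of $H^\infty(\M_n)$. Put $D_\Phi=(I-H_\Phi^*H_\Phi)^{1/2}$ and define a nonnegative matrix $\Delta$ by
\[
(\Delta c,c)=\inf\{\|D_\Phi f\|_2^2:\ f\in H^2(\C^n),\ f(0)=c\}.
\]
A constant $e$ lies in $\Ran D_\Phi$ if and only if $|(f(0),e)|\le{\rm const}\,\|D_\Phi f\|_2$ for all $f$, that is, if and only if $e\in\Ran\Delta$. We set
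\[
\mu(\Phi)=\dim(\C^n\cap\Ran D_\Phi)=\rank\Delta.
\]
Note that
\begin{equation}\label{DF}
\|D_\Phi f\|_2^2\ge\|f\|_2^2-\|Ff\|_2^2,\qquad F\in\cN(\Phi).
\end{equation}

\subsection*{Outer and co-outer functions}
A square matrix function is \emph{outer} if its entries lie in the Smirnov class $N^+$ and its determinant is outer. Its inverse is then outer. We use freely that $N^+\cap L^q=H^q$. By the Wiener--Masani theorem, an integrable $W\ge0$ with $\log\det W\in L^1$ equals $O^*O$ with $O$ outer. The factor $O$ is unique up to a constant unitary factor on the left, and $\log|\det O(0)|^2=\int\log\det W$. A contractive square function $\Psi$ is of \emph{Szeg\H o type} if $\log\det(I-\Psi^*\Psi)\in L^1$. By the Cauchy--Binet formula, this is so whenever $I-\Psi^*\Psi\ge Y^*Y$ for a rectangular $Y\in H^\infty$ of full column rank.

Given a family of functions in $H^\infty(\C^n)$, choose a maximal subfamily $g_1,\dots,g_p$ that is linearly independent almost everywhere. By the Beurling--Lax theorem, the $H^2$ functions with values in the pointwise span of the $g_i$ form a space $\Xi H^2(\C^p)$ with $\Xi$ inner. We call $\Xi$ the \emph{envelope} of the family. It is \emph{co-outer}, which means that $y\in L^2$ and $\Xi y\in H^2$ imply $y\in H^2$. In particular, $\Xi(0)$ is injective.

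\subsection*{Generating matrices}
A \emph{generating matrix} is a unitary-valued function
\[
\mathbf S=\begin{pmatrix}S&B\\A&C\end{pmatrix}
\]
with $n\times n$ blocks, in which $A$ and $B$ are outer and $C\in zH^\infty$. For $\om\in\cB_n$ put
\[
G_\om=(I-C\om)^{-1}A,\qquad G'_\om=B(I-\om C)^{-1},\qquad F_\om=S+B\om G_\om.
\]
The functions $G_\om$ and $G'_\om$ are outer, and
\begin{gather}
I-F_\om^*F_\om=G_\om^*(I-\om^*\om)G_\om,\label{defect}\\
F_\om-F_\theta=G'_\om(\om-\theta)G_\theta,\label{diff}\\
(G'_\om)^*F_\om=\om G_\om\quad\text{if $\om$ is inner}.\label{half}
\end{gather}
Formula \eqref{diff} is a direct computation. The other two follow from the fact that $\mathbf S$ takes $(x,\om G_\om x)$ to $(F_\om x,G_\om x)$, by comparing norms and by applying $\mathbf S^*$. Thus $\om\mapsto F_\om$ is an injection of $\cB_n$ into $\cN(S)$, and $F_\om$ is unitary-valued exactly when $\om$ is inner. In that case
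\begin{equation}\label{herg}
G_\om G_\om^*=\re\big((I+C\om)(I-C\om)^{-1}\big)
\end{equation}
is the boundary value of a positive harmonic function. So $G_\om\in H^2$, and likewise $G'_\om\in H^2$. We call $\mathbf S$ \emph{regular} if $\{F_\om:\om\in\cB_n\}=\cN(S)$.

For $0<t<1$ define $X_t\in H^2(\M_n)$ and $A_t$ by
\begin{equation}\label{At}
X_tc=(I-t^2H_\Phi^*H_\Phi)^{-1}c\quad(c\in\C^n),\qquad A_t=X_t(0)^{1/2}X_t^{-1}.
\end{equation}
Let $B_t$ be the transpose of the function $A_t$ constructed from $\Phi^\tr$. The following is the Adamyan--Arov--Krein theorem for the strict contraction $H_{t\Phi}$, in Redheffer form (\cite{AAK2}; see also \cite[Ch.~5]{P} and \cite[Ch.~7]{AD}).

\begin{thmB}
There are $S_t\in\cN(t\Phi)$ and $C_t$ such that $\left(\begin{smallmatrix}S_t&B_t\\A_t&C_t\end{smallmatrix}\right)$ is a regular generating matrix.
\end{thmB}

We have $X_t(0)\ge I$, and $(X_t(0)^{-1}c,c)$ is the minimum of $\|D_{t\Phi}f\|_2^2$ under the condition $f(0)=c$. From this and \eqref{At},
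\begin{equation}\label{At0}
\lim_{t\uparrow1}A_t(0)=\Delta^{1/2},\qquad \|D_{t\Phi}A_t^{-1}c\|_2=\|c\|.
\end{equation}

\subsection*{The Schur algorithm}
For a square matrix $\gamma$ with $\|\gamma\|<1$ let
\[
\fm_\gamma(Z)=\gamma+(I-\gamma\gamma^*)^{1/2}Z(I+\gamma^*Z)^{-1}(I-\gamma^*\gamma)^{1/2}.
\]
This is a bijection of the closed matrix ball and of the unitary group, and $\fm_\gamma(Z)-\fm_\gamma(Z')$ equals
\begin{equation}\label{mob}
(I-\gamma\gamma^*)^{1/2}(I+Z\gamma^*)^{-1}(Z-Z')(I+\gamma^*Z')^{-1}(I-\gamma^*\gamma)^{1/2}.
\end{equation}
Let $\Omega_0\in\cB_n$ and $N\ge0$. Split off the unitary part of the value at $0$, apply the Schwarz lemma, and repeat $N$ times. This gives a number $q\le n$ and a bijection
\[
\cL:\ \cB_q\to\{\Omega\in\cB_n:\ \Omega-\Omega_0\in z^NH^\infty\},
\]
which we call the \emph{Schur map} of $(\Omega_0,N)$. It is a composition of $N$ maps $\om\mapsto V_1\diag(I,\fm_\gamma(z\om))V_2$ with constant unitary $V_1$, $V_2$. The function $\cL(\om)$ is inner, or rational, if and only if $\om$ is. By \eqref{mob},
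\begin{equation}\label{Ldiff}
\cL(\om)-\cL(\theta)=z^NP_\om(\om-\theta)P'_\theta,
\end{equation}
where $P_\om$ depends only on $\om$ and is left invertible in $H^\infty$, while $P'_\theta$ depends only on $\theta$ and is right invertible in $H^\infty$.

\section{Unitary interpolants and their indices}

In this section $\Phi\in L^\infty(\M_n)$ and $\|H_\Phi\|\le1$. We begin with the statements.

\begin{thm}\label{exist}
The function $\Phi$ has a unitary interpolant if and only if $A_t$ and $B_t$ converge in the norm of $H^2$ as $t\uparrow1$.
\end{thm}

\begin{thm}\label{neg}
Every unitary interpolant $U$ of $\Phi$ satisfies
\[
\#\{j:\ d_j(U)\ge-k\}=\mu(z^k\Phi),\qquad k\ge0.
\]
Thus $U$ has exactly $n-\mu(\Phi)$ negative indices, and they depend only on $\Phi$.
\end{thm}

\begin{thm}\label{nonneg}
Suppose that $\Phi$ has a unitary interpolant, and let $p=\mu(\Phi)$. There is a bijection $\om\mapsto U_\om$ of the set of $p\times p$ inner functions onto the set of unitary interpolants of $\Phi$ such that the nonnegative indices of $U_\om$ are the indices of $\om$. Every sequence $0\le d_{n-p}\le\dots\le d_{n-1}\le\infty$ occurs. The unitary interpolant is unique if and only if $p=0$.
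\end{thm}

The proofs use four lemmas. By a \emph{decomposition of order $p$} of $\Phi$ we mean an equality
\[
\cN(\Phi)=F_\circ+\Xi\,\cN(\Psi)\,\Theta^\tr,
\]
where $\Xi$ and $\Theta$ are inner and co-outer $n\times p$ functions, $\Psi$ is a $p\times p$ function of Szeg\H o type, and $F_\circ$ is almost everywhere a partial isometry with initial space $\Ker\Theta^\tr$ and final space $\Ker\Xi^*$. For $F=F_\circ+\Xi\Psi'\Theta^\tr$ we have
\begin{equation}\label{red}
I-F^*F=\ov\Theta(I-\Psi'^*\Psi')\Theta^\tr.
\end{equation}
Transposition gives a decomposition of $\Phi^\tr$ of the same order.

\begin{lem}\label{dec}
If $\Phi$ has a unitary interpolant $U$, then $\Phi$ has a decomposition.
\end{lem}

\begin{proof}
Consider the functions $Q=U-F$ with $F\in\cN(\Phi)$. Let $\Xi$ be the envelope of their columns and $\Theta$ the envelope of the columns of their transposes. There are finitely many of them, $Q_1,\dots,Q_l$, such that almost everywhere
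\[
\Ker\Theta^\tr=\bigcap\Ker Q_i,\qquad\Ker\Xi^*=\bigcap\Ker Q_i^*.
\]
If $Ux=Fx$ at a point of $\T$, then $\|Fx\|=\|x\|$, and so $F^*Ux=x=U^*Ux$. Hence $U\Ker Q\subset\Ker Q^*$, with equality because the dimensions agree. Consequently $U\Ker\Theta^\tr=\Ker\Xi^*$. So $\Xi$ and $\Theta$ have the same number $p$ of columns, and $U=F_\circ+\Xi U_0\Theta^\tr$ with $F_\circ$ as required and $U_0$ unitary-valued. Since $\Xi$ and $\Theta$ are co-outer, every $Q$ equals $\Xi Y\Theta^\tr$ with $Y\in H^\infty$. By \eqref{red}, $\cN(\Phi)=F_\circ+\Xi\,\cN(U_0)\,\Theta^\tr$.

Let $Q_i=\Xi Y_i\Theta^\tr$ and $\Psi_i=U_0-Y_i/2$. The parallelogram law gives $I-\Psi_i^*\Psi_i\ge Y_i^*Y_i/4$. The mean $\Psi$ of the $\Psi_i$ therefore satisfies $I-\Psi^*\Psi\ge\frac1{4l}\sum Y_i^*Y_i$. As $\bigcap\Ker Y_i=\{0\}$, it is of Szeg\H o type. Finally, $\cN(\Psi)=\cN(U_0)$.
\end{proof}

\begin{lem}\label{conv}
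Suppose that $\Phi$ has a decomposition of order $p$. Then $\mu(\Phi)=p$, and $S_t$ and $A_t$ converge in $L^2$ to functions $S$ and $A$. If $p=n$, then $A$ is outer and $S$ is the only $F\in\cN(\Phi)$ with $\int\log\det(I-F^*F)\ge\log\det\Delta$.
\end{lem}

\begin{proof}
For $\Psi'\in\cN(\Psi)$ of Szeg\H o type write $I-\Psi'^*\Psi'=O^*O$ with $O$ outer, and put $E=O\Theta^\tr$. By \eqref{DF} and \eqref{red}, $\|D_\Phi f\|_2\ge\|Ef\|_2\ge\|E(0)f(0)\|$. Thus
\begin{equation}\label{ent}
\Delta\ge E(0)^*E(0).
\end{equation}
Since $E(0)$ is surjective, $\rank\Delta\ge p$.

Let $(S,A)$ be a weak-$*$ limit point of $(S_t,A_t)$ as $t\uparrow1$. Then $S\in\cN(\Phi)$, $A^*A\le I-S^*S$ and $A(0)=\Delta^{1/2}$. Write $S=F_\circ+\Xi\Psi'\Theta^\tr$. By \eqref{red}, $A=A'\Theta^\tr$, where $A'\in H^\infty$ and $A'^*A'\le I-\Psi'^*\Psi'$. It follows that $\rank\Delta=\rank A'(0)=p$, and so $\Psi'$ is of Szeg\H o type.

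Take $O$ and $E$ for this $\Psi'$. Then $A=YE$, where $Y=A'O^{-1}$ is a contractive $H^\infty$ function. Comparing $\Delta=E(0)^*Y(0)^*Y(0)E(0)$ with \eqref{ent}, we see that $Y(0)$ is an isometry. Hence $Y$ is constant, $S^*S+A^*A=I$, and equality holds in \eqref{ent}.

Since $\Theta^\tr(0)$ is surjective, this $\Psi'$ maximizes $\log|\det O(0)|^2=\int\log\det(I-\Psi'^*\Psi')$ on $\cN(\Psi)$. The maximizer is unique. Indeed, $\log\det$ is concave and strictly increasing, and the midpoint $\Psi_0$ of $\Psi_1$ and $\Psi_2$ satisfies
\[
I-\Psi_0^*\Psi_0=\tfrac12(I-\Psi_1^*\Psi_1)+\tfrac12(I-\Psi_2^*\Psi_2)+\tfrac14(\Psi_1-\Psi_2)^*(\Psi_1-\Psi_2).
\]
So $S$ does not depend on the limit point. Neither does $A$, because $YE(0)=\Delta^{1/2}$ determines $Y$. Thus the block columns $(S_t,A_t)$ converge weakly to $(S,A)$. All these columns are isometric, so the convergence is in $L^2$ norm. If $p=n$, then $Y$ and $\Theta$ are constant unitary matrices and the maximum equals $\log\det\Delta$. This gives the last assertion.
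\end{proof}

The next lemma is the classical completely indeterminate case \cite{AAK2,AD}. We include the proof because we need to identify the blocks.

\begin{lem}\label{ci}
We have $\mu(\Phi)=n$ if and only if $\cN(\Phi)$ contains a function of Szeg\H o type. In this case $S_t$, $A_t$, $B_t$ converge in $L^2$ to the blocks $S$, $A$, $B$ of a regular generating matrix, and $\cN(S)=\cN(\Phi)$.
\end{lem}

\begin{proof}
If $\mu(\Phi)=n$, a weak-$*$ limit point $(S,A)$ satisfies $I-S^*S\ge A^*A$ and $\det A(0)\ne0$, so $S$ is of Szeg\H o type. Conversely, a function of Szeg\H o type in $\cN(\Phi)$ gives a decomposition with $\Xi=\Theta=I$. By Lemma \ref{conv} for $\Phi$ and $\Phi^\tr$, we then have $\mu(\Phi)=n$, the three limits exist, and $A$ and $B$ are outer. Along a sequence $t\uparrow1$ the convergence takes place almost everywhere. Then $C_t=-A_t^{-*}S_t^*B_t$ converges boundedly almost everywhere to some $C\in zH^\infty$, and we obtain a generating matrix.

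Let $F\in\cN(\Phi)$. By Theorem B, $tF-S_t=B_t\om_t(I-C_t\om_t)^{-1}A_t$ with $\om_t\in\cB_n$. Take a subsequence along which $\om_t\to\om$ in the disc. Since $\|C_t(z)\|\le|z|$, we may pass to the limit in the disc, and we get $F=F_\om$.
\end{proof}

If $\Phi$ has a decomposition, we apply Lemma \ref{ci} to $\Psi$ and put
\begin{equation}\label{param}
U_\om=F_\circ+\Xi F_\om\Theta^\tr,\qquad\om\in\cB_p.
\end{equation}
This is a bijection of $\cB_p$ onto $\cN(\Phi)$, and $U_\om$ is unitary-valued exactly when $\om$ is inner. By \eqref{diff} and the injectivity of $\Xi(0)$ and $\Theta(0)$, \emph{the functions $U_\om-U_\theta$ and $\om-\theta$ have the same rank and vanish at $0$ to the same order.}

\begin{lem}\label{rank}
For every unitary-valued $U$ and every $k\in\Z$,
\[
\nu_k(U)=\mu(\bar z^kU)=\max\{\rank(U-F):\ \|F\|_\infty\le1,\ U-F\in z^kH^\infty\}.
\]
\end{lem}

\begin{proof}
As $\nu_k(U)=\nu_0(\bar z^kU)$, we may take $k=0$. By Lemmas \ref{dec} and \ref{conv}, $U$ has a decomposition of order $p=\mu(U)=\mu(U^\tr)$. If $U=U_\om$, then $\rank(U-U_\theta)\le p$, with equality for $\theta=0$. So the maximum is $p$.

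Next, $D_U^2=T_U^*T_U$, whence $\Ran D_U=\Ran T_U^*$. A constant $e$ lies in this range if and only if $U^*g=\bar h$ and $e=\ov{h(0)}$ for some $g,h\in H^2$. The equation $U^*g=\bar h$ is equivalent to $(U^\tr)^*h=\bar g$. Hence $\mu(U)=\nu_0(U^\tr)$. Applied to $U^\tr$, this gives $\nu_0(U)=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
By Lemma \ref{rank}, $\nu_{-k}(U)=\mu(z^kU)$. For $k\ge0$ the functions $z^kU$ and $z^k\Phi$ have the same Hankel operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonneg}]
By Lemmas \ref{dec} and \ref{conv} we can use \eqref{param}. Let $\om$ be inner and $k\ge0$. The contractive functions $F$ with $U_\om-F\in z^kH^\infty$ are the $U_\theta$ with $\om-\theta\in z^kH^\infty$, and the ranks of the differences agree. By Lemma \ref{rank}, $\nu_k(U_\om)=\nu_k(\om)$. Also $\nu_0(\om)=p$, so all indices of $\om$ are nonnegative. By \eqref{coker}, the indices of a diagonal inner function are the degrees, finite or infinite, of its diagonal entries. The remaining assertions follow.
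\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Necessity follows from Lemma \ref{dec} and from Lemma \ref{conv} for $\Phi$ and $\Phi^\tr$.

Suppose that $A_t\to A$ and $B_t\to B$ in $H^2$, and let $S\in\cN(\Phi)$ be a weak-$*$ limit point of $S_t$. Then $A^*A\le I-S^*S$ and $BB^*\le I-SS^*$. By \eqref{DF}, \eqref{At0} and the inequality $D_\Phi^2\le D_{t\Phi}^2$, the functions $Y_t=(I-S^*S)^{1/2}A_t^{-1}$ are bounded in $L^2$. If $Y$ is a weak limit point of $Y_t$, then $(I-S^*S)^{1/2}=YA$. Hence $\Ker(I-S^*S)=\Ker A$ almost everywhere. The same argument for $\Phi^\tr$ and $S^\tr$ gives $\Ker(I-SS^*)=\Ker B^*$.

Let $\Theta$ and $\Xi$ be the envelopes of the columns of $A^\tr$ and of $B$. A contraction $S$ maps $\Ker(I-S^*S)$ isometrically onto $\Ker(I-SS^*)$, and the complement of the first space into the complement of the second. Therefore $S=F_\circ+\Xi\Psi\Theta^\tr$, where $F_\circ$ is a partial isometry as before and $\Psi$ is square. Moreover $A=A'\Theta^\tr$, where $A'\in H^\infty$ has full column rank and $A'^*A'\le I-\Psi^*\Psi$. So $\Psi$ is of Szeg\H o type, and by Lemma \ref{ci} it has a unitary interpolant $U_0$. Then $F_\circ+\Xi U_0\Theta^\tr$ is a unitary interpolant of $\Phi$.
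\end{proof}

\section{Factorable unitary interpolants}

Let $\cI(\Phi)\subset\Z^n$ be the set of index vectors of the factorable unitary interpolants of $\Phi$. By Lemma \ref{agree} and Theorem \ref{neg}, all these vectors have the same negative entries. The main result of the paper concerns the other entries.

\begin{thm}\label{main}
Let $\Phi\in L^\infty(\M_n)$ have a factorable unitary interpolant, and let $s$ be the largest rank of the difference of two such interpolants. There is an integer $K\ge0$ with the following properties.

{\rm(i)} If $d\in\cI(\Phi)$ and $d'\in\Z^n$ is a nondecreasing vector with $\min(d'_j,K)=\min(d_j,K)$ for all $j$, then $d'\in\cI(\Phi)$.

{\rm(ii)} The largest number of entries $\ge K$ in a vector of $\cI(\Phi)$ is $s$.
\end{thm}

In particular, $\cI(\Phi)$ is infinite as soon as there are two factorable unitary interpolants. In the situation of Theorem A one has $K=0$ and $s=n-r$.

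The proof goes through a finite problem. Let $\cR$ be the ring of rational functions with no poles on $\T$. It is a principal ideal domain. Let $\om_0$ be a rational inner $p\times p$ function and let $R\in\cR^{p\times p}$. A \emph{solution of the problem $(\om_0,R)$} is a rational inner function $\om$ such that $\om-\om_0\in R\,\cR^{p\times p}$. Write $R$ in Smith form,
\begin{equation}\label{smith}
R=R_1\diag(\pi_1,\dots,\pi_p)R_2.
\end{equation}
Here $R_1$ and $R_2$ are invertible over $\cR$, and each $\pi_j$ is either $0$ or a polynomial with no zeros off $\T$. If $y_j$ is the $j$th row of $R_1^{-1}$, the condition on $\om$ says that $y_j(\om-\om_0)$ is divisible by $\pi_j$ for each $j$. This is a tangential interpolation problem with finitely many nodes on $\T$, together with the identities $y_j\om=y_j\om_0$ for $\pi_j=0$.

\begin{thm}\label{reduce}
Suppose that $\cI(\Phi)\ne\varnothing$, and let $p=\mu(\Phi)$. There are a $p\times p$ problem $(\om_0,R)$ and a bijection from its solutions onto the factorable unitary interpolants of $\Phi$. This bijection preserves ranks of differences, and the indices of a solution are the nonnegative indices of its image.
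\end{thm}

We say that $\Phi$ has \emph{free indices} if every nondecreasing sequence of $\mu(\Phi)$ nonnegative integers is the sequence of nonnegative indices of a factorable unitary interpolant. This is the property asserted in Theorem A.

\begin{thm}\label{free}
Let $\|H_\Phi\|\le1$.

{\rm(i)} If $\C^n\subset\Ran(I-H^*_{z^N\Phi}H_{z^N\Phi})$ for some $N\ge0$, then $\Phi$ has free indices.

{\rm(ii)} In general, $\Phi$ has free indices if and only if the two sequences $(0,\dots,0)$ and $(1,\dots,1)$ occur for factorable unitary interpolants.
\end{thm}

If $\|H_\Phi\|_\ess<1$, then $\|H_{z^N\Phi}\|<1$ for large $N$, so (i) applies. The condition in (i) is strictly weaker, as we show at the end of \S5.

Our first two lemmas lead to Theorem \ref{reduce}.

\begin{lem}\label{fact}
Let $\mathbf S$ be a regular generating matrix and $\om$ an inner function. Then $F_\om$ has the same indices as $\om$. It is factorable if and only if $\om$ is rational and $A^{-1}(I-C\om)\in L^2$.
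\end{lem}

\begin{proof}
The first assertion is contained in the proof of Theorem \ref{nonneg}, with $\Xi=\Theta=I$. Note that $A^{-1}(I-C\om)=G_\om^{-1}$.

Suppose that $\om$ is rational and $G_\om^{-1}\in L^2$. By \eqref{half}, $(G'_\om)^{-1}\in L^2$ as well. So $G_\om$ and $G'_\om$ are invertible in $H^2$. The function $\om$ has a Wiener--Hopf factorization with rational factors invertible in $H^\infty$. Inserting it in $F_\om=(G'_\om)^{-*}\om G_\om$, we obtain a factorization of $F_\om$.

Conversely, let $F_\om=Q_2^*\Lambda Q_1$ as in \eqref{WH}, and put $m=\sum d_j$. By \eqref{coker}, $H^2\ominus\om H^2$ has dimension $m$. Hence $\om$ is rational and $\det\om$ has $m$ zeros in the disc. Put $P=G_\om Q_1^{-1}\in H^1$. By \eqref{half}, $\om P=(Q_2G'_\om)^*\Lambda$, so the $j$th column of $\om P$ is a polynomial of degree at most $d_j$. Thus $\det(\om P)$ is a nonzero polynomial of degree at most $m$ with $m$ zeros in the disc. It has no zeros on $\T$. Therefore $P^{-1}$ is bounded, and $G_\om^{-1}=Q_1^{-1}P^{-1}\in L^2$.
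\end{proof}

\begin{lem}\label{schur}
Let $\cL:\cB_q\to\cB_n$ be the Schur map of $(\Omega_0,N)$ and let $\om$ be inner. The indices of $\cL(\om)$ consist of $n-q$ numbers less than $N$, which do not depend on $\om$, and the numbers $N+d_j(\om)$.
\end{lem}

\begin{proof}
Lemma \ref{rank} and \eqref{Ldiff} give $\nu_{N+k}(\cL(\om))=\nu_k(\om)$ for $k\ge0$. For $k\le N$ the same lemma gives $\nu_k(\cL(\om))=\mu(\bar z^k\Omega_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduce}]
Let $U$ be a factorable unitary interpolant and let $N\ge\max(0,-d_0(U))$. By Theorem \ref{neg}, $\mu(z^N\Phi)=n$. Take the generating matrix that Lemma \ref{ci} provides for $z^N\Phi$. By Lemma \ref{fact}, $z^NU=F_{\Omega_0}$, where $\Omega_0$ is rational inner and $A^{-1}(I-C\Omega_0)\in L^2$. Let $\cL$ be the Schur map of $(\Omega_0,N)$, and let $\Omega_0=\cL(\om_0)$.

By \eqref{diff}, the unitary interpolants of $\Phi$ are exactly the functions
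\begin{equation}\label{all}
\bar z^NF_{\cL(\om)},\qquad\om\in\cB_q\ \text{inner}.
\end{equation}
This correspondence preserves ranks of differences, by \eqref{diff} and \eqref{Ldiff}. By Lemmas \ref{fact} and \ref{schur}, the nonnegative indices of \eqref{all} are the indices of $\om$. In particular, $q=p$.

By Lemma \ref{fact}, the function \eqref{all} is factorable if and only if $\om$ is rational and $A^{-1}C(\cL(\om_0)-\cL(\om))\in L^2$. By \eqref{Ldiff}, the last condition means that the columns of $\om_0-\om$ lie in
\[
\{x\in\cR^p:\ A^{-1}CP_{\om_0}x\in L^2\}.
\]
This is a submodule of $\cR^p$, so it has the form $R\,\cR^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
(i) The hypothesis implies $\mu(z^N\Phi)=n$. Form $X_t$ and $A_t$ for $z^N\Phi$, and put $H=H_{z^N\Phi}$. Since $\|(I-t^2H^*H)^{-1}(I-H^*H)\|\le1$, the functions $X_t$ are bounded in $H^2$. So are the functions $A_t^{-1}=X_tX_t(0)^{-1/2}$. By Lemma \ref{ci} and Fatou's lemma, $A^{-1}\in L^2$. Take any $F\in\cN(\Phi)$, write $z^NF=F_{\Omega_0}$, and let $\cL$ be the Schur map of $(\Omega_0,N)$. For every rational inner $\om$, the function \eqref{all} is a factorable unitary interpolant whose nonnegative indices are the indices of $\om$.

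(ii) Only sufficiency needs proof. By Theorem \ref{reduce} we have solutions $\om_0$ and $\om_1$ whose indices are all $0$ and all $1$ respectively. (Any solution can serve as the base point of the problem.) By \eqref{coker}, an inner function with zero indices is constant. By Lemma \ref{schur} with $N=1$, $\om_1=\fm(zW)$, where $W$ is a constant unitary matrix and $\fm(Z)=V_1\fm_\gamma(Z)V_2$. Also $\om_0=\fm(W_0)$ with $W_0$ constant and unitary.

Write $WW_0^*=\sum\lambda_jE_j$ with mutually orthogonal projections $E_j$ of rank one. Given integers $d_j\ge0$, put $\theta=\sum(\lambda_jz)^{d_j}E_jW_0$. By Lemma \ref{rank} and \eqref{mob}, $\fm(\theta)$ has the same indices as $\theta$, namely the $d_j$. Further, $W_0-\theta\in(W_0-zW)\cR^{p\times p}$. So \eqref{mob} gives $\om_0-\fm(\theta)\in(\om_0-\om_1)\cR^{p\times p}$, and $\fm(\theta)$ is a solution.
\end{proof}

To prove Theorem \ref{main} we pass to measures. By the Herglotz theorem, the formula
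\[
(I-z\om(z))^{-1}=\int\frac{\zeta}{\zeta-z}\,d\sigma_\om(\zeta)
\]
defines a bijection between rational inner functions $\om$ and finitely supported nonnegative matrix measures $\sigma_\om$ on $\T$ of mass $I$. A point $\zeta$ is an atom of $\sigma_\om$ if and only if $\det(I-\zeta\om(\zeta))=0$. We have
\begin{equation}\label{cauchy}
z(I-z\theta)^{-1}(\theta-\om)(I-z\om)^{-1}=\int\frac{\zeta}{\zeta-z}\,d(\sigma_\theta-\sigma_\om).
\end{equation}
This has two consequences.

\smallskip
(a) $\theta-\om\in z^kH^\infty$ if and only if $\sigma_\theta-\sigma_\om$ annihilates the trigonometric polynomials of degree at most $k$.

(b) Let $\pi\ne0$ be a polynomial of degree $m$ whose zeros lie on $\T$ and are not atoms of $\sigma_\theta$ or $\sigma_\om$. If $\sigma_\theta-\sigma_\om$ annihilates $P/\pi$ for all polynomials $P$ of degree at most $m$, then $\theta-\om$ is divisible by $\pi$ in $\cR$.
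\smallskip

For (b), differentiate \eqref{cauchy} at a zero $\zeta_0$ of $\pi$ of multiplicity $l$. The functions $\zeta(\zeta-\zeta_0)^{-i}$, $1\le i\le l$, are of the form $P/\pi$.

\begin{lem}\label{weight}
If $\sigma_\theta=hJ\sigma_\om J$, where $J$ is a positive definite matrix and $h$ is a positive scalar function on the atoms, then $\theta$ and $\om$ have the same indices.
\end{lem}

\begin{proof}
Let $k\ge1$, and let $Z_k(\om)$ be the space of vector polynomials $x$ of degree at most $k$ with $\sigma_\om(\{\zeta\})x(\zeta)=0$ for all $\zeta$. Clearly $\dim Z_k(\om)=\dim Z_k(\theta)$.

If $x\in Z_k(\om)$, then $f=(I-z\om)^{-1}x$ is a polynomial of degree less than $k$. So is $\om f$, since $z\om f=f-x$. Thus $f\in\Ker T_{\bar z^k\om}$. Conversely, if $f\in\Ker T_{\bar z^k\om}$, then $\om f$ and $f=\om^*(\om f)$ are polynomials of degree less than $k$. For $x=f-z\om f$ the function $(I-z\om)^{-1}x$ has no poles, so $x\in Z_k(\om)$. Therefore
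\[
\dim Z_k(\om)=\dim\Ker T_{\bar z^k\om}=\sum_j\max(k-d_j(\om),0),
\]
and these numbers determine the indices.
\end{proof}

\begin{lem}\label{thresh}
Let $\pi\ne0$ be a polynomial of degree $m$ with all zeros on $\T$, and let $K\ge m$. Let $\om$ be a rational inner function with exactly $q$ indices $\ge K$, and let $d'$ be obtained from its index vector by replacing these with any integers $\ge K$. Then there is a rational inner $\theta$ with indices $d'$ such that $\theta-\om$ belongs to $z^{K-m}H^\infty$ and is divisible by $\pi$. Moreover, there are two such functions whose difference has rank $q$.
\end{lem}

\begin{proof}
After multiplying $\om$ by a unimodular constant, we may assume that no zero of $\pi$ is an atom of $\sigma_\om$. Choose a positive definite $J$ so that $|\pi|^{-2}J\sigma_\om J$ has mass $I$. This measure is $\sigma_\eta$ for some $\eta$, and by Lemma \ref{weight} $\eta$ has the indices of $\om$. Let $\cL$ be the Schur map of $(\eta,K)$. By Lemma \ref{schur} it is defined on $\cB_q$, and the functions
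\[
\eta_\tau=\cL(\tau\Lambda),\qquad\tau\in\T,\qquad\Lambda=\diag\big(z^{d'_j-K}:\ d'_j\ge K\big),
\]
have indices $d'$.

We claim that, for all but finitely many $\tau$, no zero $\zeta$ of $\pi$ is an atom of $\sigma_{\eta_\tau}$. The map $\cL$ acts pointwise: $\cL(\beta)(\zeta)=\cL_\zeta(\beta(\zeta))$, where $\cL_\zeta$ is a rational map that is holomorphic and contractive on the closed matrix ball. Suppose that $\zeta\cL_\zeta(0)v=v$ for a unit vector $v$. By the maximum principle, $(\zeta\cL_\zeta(Z)v,v)=1$ on the whole ball. Since $\eta$ is in the range of $\cL$, this gives $\zeta\eta(\zeta)v=v$, although $\zeta$ is not an atom of $\sigma_\eta$. So the rational function $\tau\mapsto\det(I-\zeta\cL_\zeta(\tau\Lambda(\zeta)))$ does not vanish at $0$, and the claim follows.

For such $\tau$ consider the measure $|\pi|^2J^{-1}\sigma_{\eta_\tau}J^{-1}$. It differs from $\sigma_\om$ by $|\pi|^2\rho$, where, by (a), $\rho$ annihilates the trigonometric polynomials of degree at most $K$. Hence $|\pi|^2\rho$ annihilates those of degree at most $K-m$. It also annihilates the functions $P/\pi$ in (b), because $P\bar\pi$ has degree at most $m$. In particular our measure has mass $I$, so it equals $\sigma_{\theta_\tau}$ for some $\theta_\tau$. By (a), (b) and Lemma \ref{weight}, $\theta_\tau$ has the required properties.

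Finally, let $T$ be the Laurent polynomial equal to $|\pi|^2$ on $\T$. Then $\zeta(T(\zeta)-T(z))/(\zeta-z)$ is a trigonometric polynomial in $\zeta$ of degree at most $m$. So the right side of \eqref{cauchy} for $\theta_\tau,\theta_{\tau'}$ is obtained from that for $\eta_\tau,\eta_{\tau'}$ by multiplying by $T(z)$ and, on both sides, by $J^{-1}$. By \eqref{Ldiff}, its rank is $q$ when $\tau\ne\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{reduce}, it suffices to prove the corresponding assertions for the solutions of a problem $(\om_0,R)$. Let $\pi$ be the product of the nonzero $\pi_j$ in \eqref{smith}. For each $j$ with $\pi_j=0$, multiply $y_j$ by a nonzero scalar polynomial so that $y_j\om_0$ becomes a polynomial, and $y_j$ as well. Let $L\ge0$ exceed the degrees of these $y_j\om_0$, and put $K=L+\deg\pi$.

Let $\om$ be a solution, and let $\theta$ be given by Lemma \ref{thresh}. Then $\theta$ satisfies the conditions with $\pi_j\ne0$. If $\pi_j=0$, then $y_j\theta=y_j\om_0+y_j(\theta-\om)$. The two terms are orthogonal in $L^2$, since the second lies in $z^LH^2$. But $\|y_j\theta\|_2=\|y_j\|_2=\|y_j\om_0\|_2$, so the second term vanishes. Thus $\theta$ is a solution. This proves (i). It also shows that no solution has more than $s$ indices $\ge K$.

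It remains to find a solution with $s$ indices $\ge K$. Take solutions $\om$ and $\om'$ with $\rank(\om-\om')=s$, and put $\alpha=(\om+\om')/2$ and $\delta=(\om-\om')/2$. The function $\left(\begin{smallmatrix}\alpha&\delta\\\delta&\alpha\end{smallmatrix}\right)$ is inner. Choose a point $\lambda$ in the disc and a unitary matrix $V$ with $\rank\delta(\lambda)V\delta(\lambda)=s$. For $N\ge1$ put
\[
G=(I-z^N\alpha V)^{-1}\delta,\qquad\theta=\alpha+z^N\delta VG.
\]
The pointwise identities \eqref{defect} and \eqref{herg} show that $\theta$ is inner and that $G\in L^2$. As $G$ is rational, $G\in\cR^{p\times p}$, and so $\theta$ is a solution. For large $N\ge K$ the matrix $(\theta-\alpha)(\lambda)$ has rank $s$. Then $\nu_K(\theta)\ge s$ by Lemma \ref{rank}.
\end{proof}

\section{Sharpness of the results}

Theorem \ref{reduce} has a converse.

\begin{thm}\label{univ}
For every $n\times n$ problem $(\om_0,R)$ there is a function $\Phi\in L^\infty(\M_n)$ with $\mu(\Phi)=n$ whose factorable unitary interpolants are in an index-preserving bijection with the solutions of this problem.
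\end{thm}

So the description of the sets $\cI(\Phi)$ is equivalent to a problem on rational inner functions. By Theorem \ref{main}, each $\cI(\Phi)$ is determined by finitely many truncated vectors $(\min(d_j,K))_j$. For $n\ge2$ we do not have a list of the finite sets that arise. For $n=1$ the answer is complete, and it shows that $K$ can be arbitrarily large.

\begin{thm}\label{scalar}
The sets $\cI(\varphi)$ of scalar functions $\varphi\in L^\infty$ are exactly the following: the empty set, the sets $\{d\}$ with $d\in\Z$, and the sets
\[
\{d\}\cup\{d',d'+1,d'+2,\dots\},\qquad0\le d<d'.
\]
\end{thm}

We need a supply of weights. We denote by $\tilde v$ the harmonic conjugate of $v$. If $v\in L^1$ and $u$ is smooth, then $u\tilde v-\widetilde{uv}$ is bounded, because this commutator has a bounded kernel.

\begin{lem}\label{bumps}
Let $\pi$ be $0$ or a polynomial with no zeros off $\T$. There is a nonnegative $v\in L^1$ such that, for $u\in\cR$,
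\[
\int\frac{|u|^2\tilde v^2}{1+v}<\infty\quad\Longleftrightarrow\quad u\in\pi\cR.
\]
\end{lem}

\begin{proof}
If $\pi$ is constant, put $\zeta_k=1$. Otherwise let $\zeta_k$ run through the zeros of $\pi$, each of them infinitely often. The arcs $I_k=\{\zeta_ke^{ix}:4^{-k}\le x\le2\cdot4^{-k}\}$ are disjoint for $k\ge k_0$. Put $a_k=k^{-2}(\max_{I_k}|\pi|)^{-2}$ if $\pi\ne0$, and $a_k=e^{k^2}$ if $\pi=0$. Choose $h_k\ge\max(k4^k,2^ka_k)$ so large that two adjacent arcs $J_k$ and $J'_k$, each of measure $a_k/h_k^2$, fit in the middle third of $I_k$. Then $v=\sum_{k\ge k_0}h_k\chi_{J_k}$ is integrable.

If $u\in\pi\cR$, then $uv\in L^2$, and so $u\tilde v\in L^2$.

On $J'_k$ we have $v=0$. There the $k$th term contributes at least $ch_k$ in modulus to $\tilde v$, with $c>0$ absolute, and all other terms together contribute $O(4^k)$. So for large $k$ the integral over $J'_k$ is at least a constant times $a_k\min_{I_k}|u|^2$. If $u\notin\pi\cR$, these numbers are unbounded.
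\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
We construct a generating matrix from a weight, prove that it is regular, and apply Lemma \ref{fact}.

Write $R$ as in \eqref{smith}, and let $v_j$ be the weight of Lemma \ref{bumps} for $\pi_j$. Put $Z=R_1^{-1}\om_0$ and $V=Z^*\diag(v_j)Z$. The space $\mathcal E=H^2\ominus\om_0H^2$ is finite-dimensional and consists of bounded functions. By density, there is a Hermitian-valued trigonometric polynomial $V_0$ with $\int V_0=\int V$ and $\int V_0\om_0^*x=\int V\om_0^*x$ for $x\in\mathcal E$. Fix $\varepsilon>0$ with $\varepsilon\|V_0\|_\infty\le1/2$, and put $W=I+\varepsilon(V-V_0)$. Then $W\ge I/2$, $W$ is comparable with $Z^*\diag(1+v_j)Z$, and
\begin{equation}\label{mom}
\int W=I,\qquad\int W\om_0^*x=0\quad(x\in\mathcal E).
\end{equation}

Let $M(z)=\int\frac{\zeta+z}{\zeta-z}W(\zeta)$. The columns of $(\om_0(\zeta)-\om_0(z))/(\zeta-z)$ belong to $\mathcal E$ as functions of $\zeta$. So \eqref{mom} gives
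\[
M(z)-I=2z\int\frac{W(\zeta)}{\zeta-z}=2z\Big(\int\frac{W(\zeta)\om_0(\zeta)^*}{\zeta-z}\Big)\om_0(z).
\]
Hence $C=(M+I)^{-1}(M-I)\om_0^{-1}$ belongs to $\cB_n$ and $C(0)=0$. Choose outer functions $G$ and $G'$ with $GG^*=W$ and $G'^*G'=\om_0W\om_0^*$. Their inverses are bounded. Put
\[
A=(I-C\om_0)G,\qquad B=G'(I-\om_0C),\qquad S=-B^{-*}C^*A.
\]
From $W=\re\big((I+C\om_0)(I-C\om_0)^{-1}\big)$ we get $AA^*=I-CC^*$ and $B^*B=I-C^*C$. It follows that $S,B,A,C$ form a generating matrix $\mathbf S$, with $G_{\om_0}=G$ and $G'_{\om_0}=G'$. Put $\Phi=S$. It is of Szeg\H o type, so $\mu(\Phi)=n$.

We show that $\mathbf S$ is regular. Let $U=F_{\om_0}$ and $e\in\C^n$. For $f\in H^2$ we have $|(f(0),e)|\le\|\Delta^{-1/2}e\|\,\|T_Uf\|_2$. So there is $g\in H^2$ with $T_U^*g=e$ and $\|g\|_2\le\|\Delta^{-1/2}e\|$. Put $x=G'^{-1}g\in H^2$. By \eqref{half},
\[
\om_0^*x=G^{-*}U^*g=c+y,\qquad c=G(0)^{-*}e,\quad y\in H^2_-.
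\]
Here $\om_0y=x-\om_0c\in\mathcal E$. By \eqref{mom}, $\|g\|_2^2=\int(W(c+y),c+y)\ge\|c\|^2$. Thus $\Delta^{-1}\ge G(0)^{-1}G(0)^{-*}$, and
\[
\log\det\Delta\le\log|\det A(0)|^2=\int\log\det(I-S^*S).
\]
By Lemma \ref{conv}, $S$ is the upper left block of the regular generating matrix of Lemma \ref{ci}. By the uniqueness of outer factors, the other blocks of that matrix are $V_1A$, $BV_2$ and $V_1CV_2$, with constant unitary $V_1$ and $V_2$. Hence $\mathbf S$ is regular.

Since $A^{-1}(I-C\om_0)=G^{-1}$ is bounded, Lemma \ref{fact} shows that, for inner $\om$, the function $F_\om$ is factorable if and only if $\om$ is rational and $A^{-1}Cx\in L^2$ for every column $x$ of $\om-\om_0$. On $\T$ we have
\[
2A^{-1}Cx=G^{-1}(W-I+i\widetilde W)\om_0^*x.
\]
Now $G^{-1}(W-I)=G^*-G^{-1}\in L^2$, and $\widetilde W-\varepsilon Z^*\diag(\tilde v_j)Z$ is bounded. Also $G^{-*}G^{-1}=W^{-1}$ is comparable with $Z^{-1}\diag(1+v_j)^{-1}Z^{-*}$. So for $x\in\cR^n$ we have $A^{-1}Cx\in L^2$ if and only if
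\[
\sum_j\int\frac{|(R_1^{-1}x)_j|^2\,\tilde v_j^2}{1+v_j}<\infty.
\]
By Lemma \ref{bumps}, this means that $x\in R\,\cR^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Suppose that $\cI(\varphi)\ne\varnothing$. If $\mu(\varphi)=0$, the unitary interpolant is unique and its index is negative. The functions $z^d$, $d<0$, give all such sets, and $2\bar z$ gives the empty set. If $\mu(\varphi)=1$, then by Theorems \ref{reduce} and \ref{univ} the possible sets are the sets of degrees of the solutions of scalar problems $(\om_0,\pi)$. For $\pi=0$ we get all sets $\{d\}$ with $d\ge0$.

Let $\pi\ne0$ have degree $m$ and all zeros on $\T$. The numerator of the difference of two distinct solutions is divisible by $\pi$, so the sum of their degrees is at least $m$. Hence at most one solution has degree less than $m/2$.

Let $\om$ be a solution of degree $k\ge m/2$. We show that there is a solution of degree $k+1$. After multiplying $\om$ and $\om_0$ by a unimodular constant, we may assume that the $k+1$ atoms of $\sigma_\om$ avoid the zeros of $\pi$. The space of functions $P/\pi$ on $\T$, $\deg P\le m$, contains $1$ and is closed under conjugation. Let $\mathcal H$ be the space of its real-valued members. Consider the map that takes masses $a_i>0$ and points $\zeta_i\in\T$, $0\le i\le k$, to the functional $h\mapsto\sum a_ih(\zeta_i)$ on $\mathcal H$. Its derivative at $\sigma_\om$ is onto, for otherwise a nonzero $h\in\mathcal H$ would have $k+1$ double zeros. So we can add a new atom of small mass and move the old masses and points slightly, without changing this functional. The new measure has mass $1$ and $k+2$ atoms. By (b) in \S4, it gives a solution of degree $k+1$. Thus every set of degrees is in our list.

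It remains to realize a given pair $0\le d<d'$. Take distinct points $\zeta_1,\dots,\zeta_m\in\T$, where $m=d+d'$, and numbers $c_j=\pm1$, of which $d'$ are positive. Put
\[
L=\sum_jc_j\frac{\zeta_j+z}{\zeta_j-z},\qquad u=\frac{L-1}{L+1}.
\]
The rational function $u$ has degree $m$ and is unimodular on $\T$. So $u=\om_1/\om_0$ for finite Blaschke products whose degrees add up to $m$. It equals $1$ exactly at the points $\zeta_j$, and at $\zeta_j$ the derivative of its argument has the sign of $c_j$. Its winding number is therefore $d'-d$, so $\deg\om_0=d$ and $\deg\om_1=d'$. For $\pi=\prod(z-\zeta_j)$, both $\om_0$ and $\om_1$ solve the problem $(\om_0,\pi)$. By what we have proved, every solution other than $\om_0$ has degree at least $d'$, and all such degrees occur.
\end{proof}

\noindent{\bf Remark.}
Carry out the construction of Theorem \ref{univ} with $n=1$ and $\om_0=R=1$. Then $1/A\in H^2$. Since $S/A=-\bar C/\bar B\in H^2_-$, we have $(I-H_\Phi^*H_\Phi)(1/A)=\mathbb P_+\bar A=\ov{A(0)}$. So the hypothesis of Theorem \ref{free}(i) holds. On the other hand, $F_1$ has index $0$ and is a constant multiple of $G/\bar G$, where $|G|^2=W$ fails the Muckenhoupt condition $(A_2)$ on the arcs $J_k\cup J'_k$. Hence $T_{F_1}$ is not Fredholm (see \cite{LS}), and $\|H_\Phi\|_\ess=1$ by \cite[Lemma 1.1]{AP1}. In this example the only superoptimal singular value, $\|H_\Phi\|$, equals $1$, and yet $\mu(\Phi)=1$. So the number $n-r$ of Theorem A must indeed be replaced by $\mu(\Phi)$.

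\end{document}
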